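\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\db}{\bar\partial}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Chow Stability of Projectivized Semistable Bundles]{Balanced Metrics and Chow Stability of Projectivized Semistable Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

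\begin{abstract}
Let $(X,L)$ be a polarized manifold with a constant scalar curvature K\"ahler metric and discrete automorphism group. Seyyedali proved that $(\PP E^*,\OO(d)\otimes\pi^*L^k)$ is Chow stable for $k\gg0$ when $E$ is Mumford stable. We give a necessary and sufficient condition for Chow stability, and one for Chow semistability, when $E$ is any Mumford semistable bundle with locally free Jordan--H\"older factors. It consists of finitely many explicit inequalities between Chern numbers. It depends on $d$ and differs from Gieseker stability, which yields a counterexample to a theorem of Keller and Ross. We also show that the criterion becomes false if the factors are not assumed to be locally free.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r\ge2$ over a polarized manifold $(X,L)$ of dimension $m$. Let $\pi:\PP E^*\to X$ be the bundle of hyperplanes in $E$, so that $\pi_*\OO(d)=\Sym^dE$. Suppose that $c_1(L)$ contains a constant scalar curvature K\"ahler (cscK) metric and that $\Aut(X)$ is discrete. Extending Morrison's work on ruled surfaces \cite{M}, Seyyedali proved that $(\PP E^*,\OO(d)\otimes\pi^*L^k)$ is Chow stable for $k\gg0$ if $E$ is Mumford stable, first for $d=1$ in \cite{S1} and then for every $d$ in \cite{S2}. If $E$ is Mumford unstable, the same pair is Chow unstable for $k\gg 0$ (Proposition \ref{slope}). This article is about the remaining case of strictly semistable bundles.

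For a subsheaf $F\subset E$ with $0<\rk F<r$, let $F^j\Sym^{d-j}E$ be the image of $F^{\otimes j}\otimes\Sym^{d-j}E$ in $\Sym^dE$. Define
\begin{gather*}
w_F(d,k)=\frac{\sum_{j=1}^d\chi(F^j\Sym^{d-j}E\otimes L^k)}{\chi(\Sym^dE\otimes L^k)},\\
\theta_{d,k}(F)=\lim_{l\to\infty}\frac{w_F(ld,lk)}{l}-w_F(d,k).
\end{gather*}
For a subbundle, $\theta_{d,k}(F)$ is given in terms of Chern classes by \eqref{roots}. We write $\mu$ for the slope with respect to $L$.

\begin{thm}\label{main}
Suppose that $\Aut(X,L)/\CC^*$ is discrete and that $c_1(L)$ contains a cscK metric. Let $E$ be a Mumford semistable bundle whose Jordan--H\"older factors are locally free, and let $d\ge1$. There is $k_0$ such that for every $k\ge k_0$ the following are equivalent.
\begin{enumerate}
\item $(\PP E^*,\OO(d)\otimes\pi^*L^k)$ is Chow stable (respectively, Chow semistable).
\item $\theta_{d,k}(F)>0$ (respectively, $\theta_{d,k}(F)\ge0$) for every subbundle $0\ne F\subsetneq E$ with $\mu(F)=\mu(E)$.
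\end{enumerate}
\end{thm}

If $E$ is Mumford stable then (2) is vacuous, and we recover the main theorem of \cite{S2}. In general only finitely many rational functions of $k$ occur in (2). For example, let $X$ be a surface and $0\to F\to E\to Q\to0$ a non-split extension of line bundles of equal slope. Then $\PP E^*$ is Chow stable for $k\gg0$ if
\begin{equation}\label{ranktwo}
2d\,(F^2-Q^2)+(d+2)\,(F-Q)\cdot c_1(X)<0,
\end{equation}
and Chow unstable if the left side is positive.

Two earlier papers are closest to Theorem \ref{main}. Ortu and Sektnan \cite{OS}, extending Hong's theorem \cite{H}, characterized the existence of cscK metrics in $c_1(\OO(1)\otimes \pi^*L^k)$, $k\gg0$, for simple bundles with the same assumption on the factors. Together with Donaldson's theorem \cite{D}, their result gives Chow stability when $k/d$ is fixed and $d\to\infty$. It gives no information for a prescribed $d$. For $d=1$, Keller and Ross \cite[Theorem 1]{KR} state that Gieseker stability of $E$, with a Jordan--H\"older filtration by subbundles, implies Chow stability for $k\gg0$. This is not correct as stated, and the converse fails too.

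\begin{thm}\label{gieseker}
Let $X$ be the product of two curves of genus two. For suitable polarizations $L$, there are rank two extensions of line bundles of equal slope with the following properties.
\begin{enumerate}
\item $E$ is Gieseker stable, but $(\PP E^*,\OO(1)\otimes\pi^*L^k)$ is Chow unstable for $k\gg0$. For each $d\ge2$, $(\PP E^*,\OO(d)\otimes\pi^*L^k)$ is Chow stable for $k\gg0$.
\item $E$ is Gieseker unstable, but $(\PP E^*,\OO(1)\otimes\pi^*L^k)$ is Chow stable for $k\gg0$.
\end{enumerate}
\end{thm}

One would like to drop the assumption on the factors in Theorem \ref{main} by letting $F$ run over subsheaves. Ortu and Sektnan expect such an extension of their theorem \cite[Introduction]{OS}. It is false in our setting, for every $d$.

\begin{thm}\label{sharp}
On the product $X$ of two curves of genus two there are a polarization $L$, a Gieseker stable bundle $E$ of rank two and a number $k_0$ such that, for all $d\ge1$ and $k\ge k_0d$:
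\begin{enumerate}
\item $\theta_{d,k}(F')>0$ for every rank one subsheaf $F'\subset E$ with $\mu(F')=\mu(E)$;
\item $(\PP E^*,\OO(d)\otimes\pi^*L^k)$ is Chow unstable.
\end{enumerate}
Moreover, $c_1(\OO(1)\otimes\pi^*L^k)$ contains no cscK metric for $k\ge k_0$.
\end{thm}

The proof of Theorem \ref{main} uses balanced metrics. As in \cite{D,S2}, we solve the balancing equation formally in powers of $k^{-1}$. The perturbation $\Phi$ of the metric on $\Sym^dE$ and the operator $T$ below come from \cite{S2}. For a strictly semistable bundle the formal solution is obstructed by the automorphism group $G$ of the graded bundle. We therefore solve the equation modulo the Lie algebra of $G$, for all holomorphic structures in the $G$-orbit of $E$ that are close to the graded one. Reductions of this kind were used for other equations in \cite{DMS,OS}. We then minimize the Kempf--Ness functional over a thin neighborhood of this family of approximate solutions. Condition (2) guarantees that the minimum is attained. We show that it is attained in the interior, so it is a balanced metric. This argument needs no estimate for the small eigenvalues in the directions of $G$. The number $k_0$ that it produces depends on $d$, and we do not prove a bound for it.

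Section 2 collects facts on Chow weights, symmetric powers and the graded bundle. Section 3 gives the expansion of a weighted Bergman kernel, and Section 4 uses it to construct almost balanced metrics. An estimate for the Hessian, stated there, is proved in Section 5. Theorem \ref{main} is proved in Section 6, and the examples are constructed in Section 7.

\section{Preliminaries}

We write $Y=\PP E^*$, $n=\dim Y$, $A=\OO(d)\otimes\pi^*L^k$, $V=H^0(Y,A)$ and $N=\dim V$. Curvature forms are normalized to represent Chern classes. The traceless part of an endomorphism $\zeta$ is $\zeta^0$, and $\|\eta\|$ is the operator norm of a matrix $\eta$.

\subsection*{The Kempf--Ness functional}
Assume that $A$ is very ample. A basis $s$ of $V$ gives an embedding $z:Y\to\PP^{N-1}$, a Fubini--Study metric on $A$ with curvature $\omega_s$, and a probability measure $\nu_s=\omega_s^n/A^n$. A hermitian matrix $\eta$ gives a function $\hat\eta=\langle\eta z,z\rangle/|z|^2$ and a holomorphic vector field $v_\eta$ on $\PP^{N-1}$, normalized so that $|v_\eta|^2=\widehat{\eta^2}-\hat\eta^2$. Let $v_\eta^\perp$ be its component normal to $Y$.

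We use the following results of Zhang, Luo and Phong--Sturm \cite{Zh,L,PS1,PS2}. There is a function $\MM$ on the set of bases, invariant under scaling and under unitary changes of basis, such that $f(\lambda)=\MM(e^{\lambda\eta/2}s)$ satisfies
\begin{equation}\label{derivs}
f'(0)=d\MM_s(\eta):=\int_Y\hat\eta\,\nu_s-\frac{\tr\eta}{N},\qquad f''(0)=\int_Y|v^\perp_\eta|^2\nu_s .
\end{equation}
We also regard $\MM$ as a function of inner products on $V$. Up to a bounded function it equals $\kappa\log\|c_s\|$, where $\kappa>0$ and $c_s$ is a power of the Chow form of $Y$ in the basis $s$, twisted by a power of the determinant so that scalars act trivially. The limit $f'(+\infty)$ is the \emph{Chow weight} of $\eta$. It depends only on the decreasing filtration of $V$ by the eigenvalues of $\eta$. The pair $(Y,A)$ is Chow stable (semistable) if and only if all nonscalar $\eta$ have positive (nonnegative) Chow weight. It is Chow polystable if and only if there is a \emph{balanced} basis, that is, one with $d\MM_s=0$.

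\begin{lem}\label{distort}
For $\lambda\ge0$ we have $f''(\lambda)\ge e^{-(2n+2)\lambda\|\eta\|}f''(0)$. If $\|\eta\|\le1$ and $\zeta$ is hermitian, then replacing $s$ by $e^{\eta/2}s$ changes $\nu_s$ by a factor $1+O(\|\eta\|)$, and changes $\hat\zeta$ and $d\MM_s(\zeta)$ by $O(\|\eta\|\|\zeta\|)$. The constants depend only on $n$.
\end{lem}

\begin{proof}
The projective transformation $e^{\eta/2}$ and its inverse are $e^{\|\eta\|}$-Lipschitz and preserve $v_\eta$. So $\nu_s$ changes by a factor between $e^{-2n\|\eta\|}$ and $e^{2n\|\eta\|}$, and $|v^\perp_\eta|$ by a factor between $e^{-\|\eta\|}$ and $e^{\|\eta\|}$. The estimate for $\hat\zeta$ follows from its definition.
\end{proof}

The \emph{mean weight} of a filtered vector space is the average of its jumping numbers, counted with multiplicity. By \cite[Proposition 2.11]{Mu}, the Chow weight of a rational filtration of $V$ is $\lim_l w_l/l-w_1$, where $w_l$ is the mean weight of the filtration of $H^0(Y,A^l)$ induced from $\Sym^lV$. Any multiplicative filtration of the section ring contains the one induced by its degree one part. Hence we have the following.

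\begin{lem}\label{mumford}
Suppose that a multiplicative rational filtration of $\bigoplus_lH^0(Y,A^l)$ has mean weights $w_l$. Then its restriction to $V$ has Chow weight at most $\liminf_l w_l/l-w_1$. Equality holds if the filtration comes from a $\CC^*$-action on $(Y,A)$.
\end{lem}

Let $F\subset E$ be a subbundle of rank $p$, and let $x_1,\dots,x_r$ be the Chern roots of $E$, the first $p$ being those of $F$. The Riemann--Roch formula and passage from Riemann sums to integrals over the standard simplex $\Delta$ give
\begin{equation}\label{roots}
\begin{split}
\theta_{d,k}(F)={}&d\,\frac{\int_\Delta(y_1+\dots+y_p)\,(kL+d\,y\cdot x)^m\,dy}{\int_\Delta(kL+d\,y\cdot x)^m\,dy}\\
&-\frac{\sum_{|\alpha|=d}(\alpha_1+\dots+\alpha_p)\int_Xe^{kL+\alpha\cdot x}\operatorname{Td}X}{\sum_{|\alpha|=d}\int_Xe^{kL+\alpha\cdot x}\operatorname{Td}X}.
\end{split}
\end{equation}
The next statement is a variant of computations in \cite{M,RT,DZ}.

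\begin{prop}\label{slope}
Fix $d$ and a subsheaf $F\subset E$ with $0<\rk F<r$. For $k\gg0$ the number $\theta_{d,k}(F)$ is defined, and it bounds from above the Chow weight of the filtration $H^0(F^j\Sym^{d-j}E\otimes L^k)$ of $V$. If $F$ is saturated, then
\[
\theta_{d,k}(F)=\frac{m\,d\,\rk F}{(r+1)L^m}\,\frac{\mu(E)-\mu(F)}{k}+O(k^{-2}).
\]
In particular, $(Y,A)$ is Chow unstable for $k\gg0$ if $E$ is Mumford unstable.
\end{prop}

\begin{proof}
The graded algebra of the filtration of $\Sym E$ by powers of $F$ is a quotient of $\Sym(F\oplus E/F)$. Its relative Proj is a projective scheme $Y_F$ of dimension $n$ with a $\CC^*$-action. For $d\gg0$ the numerator of $w_F(d,k)$ is the total weight of $\chi(Y_F,\OO(d)\otimes L^k)$, a polynomial in $(d,k)$ of degree at most $n+1$. So the limit exists. For $k\gg0$, Serre vanishing on $X$ and on $Y_F$ allows us to replace $\chi$ by $h^0$ in $w_F(ld,lk)$, both for $l=1$ and for $l\gg0$. Now apply Lemma \ref{mumford}.

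A saturated $F$ is a subbundle outside codimension two. Thus the coefficients of $k^m$ and $k^{m-1}$ in the numerator of $w_F$ are as for a subbundle. For the uniform distribution on $\{|\alpha|=d\}$, the covariance of $\alpha_i$ and $\alpha_j$ is $\frac{d(d+r)}{r(r+1)}(\delta_{ij}-\frac1r)$. Hence
\[
w_F(d,k)=\frac{d\rk F}{r}+\frac{m\,d(d+r)\rk F}{r(r+1)L^m}\,\frac{\mu(F)-\mu(E)}{k}+O(k^{-2}).
\]
Passing to the leading homogeneous parts of the numerator and denominator of $w_F$ replaces $d(d+r)$ by $d^2$.
\end{proof}

\subsection*{Symmetric powers}
Let $(U,h_0)$ be a hermitian vector space of dimension $r$. We denote the induced metric on $\Sym^dU$ by $h_0$ as well, and put $R=\dim\Sym^dU$. An endomorphism $\zeta$ of $U$ acts on $\Sym^dU$ as a derivation $S^d\zeta$. It also defines a function $f_\zeta=\langle\zeta e,e\rangle$ on $\PP U^*$, where $e$ is a unit normal to the hyperplane. A metric $h$ on $\Sym^dU$ induces a quotient metric on $\OO(d)$, with normalized volume form $\nu_h$, and a new metric $b(h)(s,s)=R\int|s|^2_h\,\nu_h$ on $\Sym^dU$. Define $T$ by
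\[
b\big(h_0(e^{\lambda\Phi}\cdot,\cdot)\big)=h_0\big((I+\lambda T\Phi+O(\lambda^2))\,\cdot,\cdot\big).
\]

\begin{lem}\label{fibre}
We have $b(h_0)=h_0$ and
\[
R\int f_\zeta|s|_{h_0}^2\nu_{h_0}=\frac{\langle(S^d\zeta+\tr\zeta)s,s\rangle}{d+r},\qquad
\int f_\xi f_\zeta\,\nu_{h_0}=\frac{\tr\xi\zeta+\tr\xi\tr\zeta}{r(r+1)}.
\]
The operator $I-T$ on hermitian endomorphisms of $\Sym^dU$ is symmetric, and its kernel is $\{S^d\zeta:\zeta=\zeta^*\}$.
\end{lem}

\begin{proof}
For the identities, diagonalize $\zeta$ and evaluate on monomials using Dirichlet's integral. By \eqref{derivs}, the form $R^{-1}\tr(\Phi'(I-T)\Phi)$ is the Hessian of $\MM$ at the balanced Veronese embedding. Its kernel consists of the matrices whose vector fields are tangent to the Veronese variety, and these are the $S^d\zeta$.
\end{proof}

\subsection*{The graded bundle}
From here until the end of Section 6 we assume the hypotheses of Theorem \ref{main} and fix $d$. Let $\sigma$ be a metric on $L$ whose curvature $\omega$ is cscK. Let $E_0=Q_1\oplus\dots\oplus Q_\ell=(\EE,\db_0)$ be the graded bundle of a Jordan--H\"older filtration, with $Q_1\subset E$. It has a Hermitian--Einstein metric $h_0$ \cite{UY}, and its holomorphic endomorphisms are parallel \cite{K}. The group $G=\Aut E_0$ is a product of general linear groups. We have $G=K\exp\pp$, where $K$ is the unitary subgroup and $\pp$ is the space of parallel hermitian endomorphisms. Put $E_a=(\EE,\db_0+a)$ for a $(0,1)$-form $a$ with values in $\operatorname{End}\EE$.

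\begin{lem}\label{gauge}
There is a form $\gamma$ with $E\cong E_\gamma$ and $\db_0^*\gamma=0$, with the following properties. The forms $g\gamma g^{-1}$, $g\in G$, span a finite dimensional space $W$ of $\db_0^*$-closed forms. Let $\mathcal Z\subset W$ be the closure of this orbit. For each $a\in\mathcal Z$, the bundle $E_a$ is an iterated extension of the $Q_i$. Moreover, there is a traceless $\xi_a\in\pp$, of norm independent of $a$, such that $a$ lies in the sum of the eigenspaces of $\ad\xi_a$ with eigenvalue at least $1$.
\end{lem}

\begin{proof}
A smooth splitting of the filtration gives a strictly upper triangular $\gamma$. Conjugating by $I+\varphi$, with $\varphi$ on the $j$-th superdiagonal, changes the $j$-th superdiagonal of $\gamma$ by $-\db_0\varphi$ and otherwise affects only higher ones. By Hodge theory and induction on $j$ we can arrange $\db_0^*\gamma=0$. Since $G$ consists of parallel endomorphisms, $W$ has the stated properties.

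The stabilizer $B\subset G$ of the flag $(Q_1\oplus\dots\oplus Q_i)_i$ is a Borel subgroup, so $G=KB$. As $K$ is compact, every $a\in\mathcal Z$ is strictly upper triangular for a $K$-translate of this flag. Take $\xi_a$ to be the corresponding conjugate of the traceless part of $-\sum_i i\cdot\mathrm{Id}_{Q_i}$.
\end{proof}

We use the $L^2$ norm on $W$, which is $K$-invariant. Let $F\subset E$ be a subbundle of slope $\mu(E)$, and refine it to a Jordan--H\"older filtration. The double duals of the factors are the $Q_i$ in some order. Comparing Hilbert polynomials shows that the factors equal their double duals. So $F$ and $E/F$ are iterated extensions of the $Q_i$, and only finitely many functions $\theta_{d,k}(F)$ occur.

For iterated extensions of the $Q_i$, the thresholds in $k$ for Serre vanishing and for (very) ampleness of $A$ depend only on $d$ and the $Q_i$. Thus Proposition \ref{slope} applies to all these $F$ at once. Also, for $k\gg0$ and all $a\in\mathcal Z$, the bundle $A$ is very ample on $\PP E_a^*$ and has $N$ independent sections.

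The group $G$ acts on $(\PP E_0^*,A)$ and so multiplies its Chow form by a character. Hence the Chow weight of $\xi\in\pp$ on $\PP E^*_0$ is a linear function $\theta(\xi)$, with $\theta(I)=0$. Let $\Pi_F\in\pp$ be the projection onto a parallel subbundle $F$ that is preserved by $\gamma$. Then $F$ is a holomorphic subbundle of $E$ of slope $\mu(E)$, and Lemma \ref{mumford} and \eqref{roots} give
\begin{equation}\label{char}
\theta(\Pi_F)=\theta_{d,k}(F).
\end{equation}

\section{Asymptotic Expansion}

Put $t=1/k$. Let $\mathcal N$ be the orthogonal complement of $\{S^d\zeta:\zeta=\zeta^*\}$ in the bundle of hermitian endomorphisms of $(\Sym^d\EE,h_0)$. By Lemma \ref{fibre}, $I-T$ is an automorphism of $\mathcal N$. A \emph{parameter} is a quadruple $x=(u,\psi,\Phi,\beta)$, where
\begin{itemize}
\item $u$ is a smooth real function on $X$ of mean zero;
\item $\psi$ is a smooth traceless hermitian endomorphism of $\EE$ that is $L^2$-orthogonal to $\pp$;
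\item $\Phi$ is a smooth section of $\mathcal N$, and $\beta\in\pp$.
\end{itemize}
Let $\omega_u$ be the curvature of $\sigma_u=\sigma e^{-u}$, which we assume positive. Let $\Lambda_u$ be contraction with $\omega_u$, and let $S(\omega_u)=\Lambda_u\operatorname{Ric}\omega_u$. For $a\in W$ put
\[
\db_{a,\psi}=e^{\psi/2}\circ(\db_0+a)\circ e^{-\psi/2}.
\]
Let $\Theta$ be the curvature of the $h_0$-unitary connection with this $(0,1)$ part.

Now let $a\in\mathcal Z$, and give $\EE$ the holomorphic structure $\db_{a,\psi}$. The metric $h_0(e^{t\Phi}\cdot,\cdot)$ on $\Sym^d\EE$ induces a metric on $\OO(d)$, with curvature $\Omega$. Its product $\phi$ with $\sigma_u^k$ is a metric on $A$. Define
\[
\nu_\phi=\frac{(\Omega+k\pi^*\omega_u)^n}{A^n},\qquad H(s,s)=\int|s|^2_\phi\,(1+tf_\beta)\,\nu_\phi .
\]
For $k\gg0$, $H$ is an inner product on $H^0(A)$. Let $s_i$ be an orthonormal basis, viewed as sections of $\Sym^d\EE\otimes L^k$. Taking adjoints with respect to $h_0\otimes\sigma_u^k$, put
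\[
\widetilde B_k=\frac1N\sum_i(e^{t\Phi/2}s_i)\otimes(e^{t\Phi/2}s_i)^* .
\]
The Bergman function is then
\begin{equation}\label{rho}
\rho_k:=\sum_i|s_i|^2_\phi=N\langle\widetilde B_ke,e\rangle,
\end{equation}
where $e$ is a unit normal to the image under $e^{t\Phi/2}$ of the kernel of $\pi^*\Sym^d\EE\to\OO(d)$.

\begin{thm}\label{expansion}
There is an asymptotic expansion $\widetilde B_k\sim I+\sum_{j\ge1}t^jA_j(a,x)$ with the following properties.
\begin{enumerate}
\item Each $A_j$ is a smooth nonlinear differential operator with hermitian values, defined for all $a\in W$.
\item The first coefficient is
\[
A_1=(I-T)\Phi+\frac{r}{r+d}S^d(\Lambda_u\Theta)^0+\frac{S(\omega_u)-S(\omega)}2-\frac{S^d\beta+\tr\beta}{r+d}.
\]
\item The expansion holds in every $C^l$ norm, uniformly when $(a,x)$ is bounded in $C^\infty$ and $\omega_u$ is bounded below. It may be differentiated along a path of such data whose derivatives are bounded.
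\end{enumerate}
\end{thm}

\begin{proof}
Integration along the fibres defines a metric $b$ on $\Sym^d\EE$ such that
\[
H(s,s)=\frac1{R\,L^m}\int_X|s|^2_{b\otimes\sigma_u^k}\,\omega_u^m .
\]
It is a smooth function of $t$, up to $t=0$, and of a finite jet of $(a,x)$. When $\Phi=0$, the form $\Omega$ is the sum of the fibrewise Fubini--Study form and the horizontal form $d\cdot f_\Theta$. So, up to a constant factor depending on $t$, the measure $\nu_\phi$ is the product of the fibre measure, $\omega_u^m$ and $1+td\,f_{\Lambda_u\Theta}+O(t^2)$. To first order, $\Phi$ affects only the fibre metric and the fibre measure. By Lemma \ref{fibre}, $b=h_0((I+tb_1+O(t^2))\,\cdot,\cdot)$ with
\[
b_1=T\Phi+\frac{S^d(d\Lambda_u\Theta+\beta)+\tr(d\Lambda_u\Theta+\beta)}{r+d}+\mathrm{const}.
\]

Let $B_k$ be the Bergman endomorphism of $b\otimes\sigma_u^k$ for the volume form $\omega_u^m/m!$. By \cite[Theorems 1.1 and 1.3]{DLM}, $k^{-m}B_k\sim I+\sum t^jB_j$ in every $C^l$ norm. The $B_j$ are universal polynomials in the curvatures and their covariant derivatives, and $B_1=\Lambda_u\Theta_b+\frac12S(\omega_u)$, where $\Theta_b$ is the curvature of $b$. The expansion is uniform for bounded families of metrics and connections, and includes derivatives in parameters.

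Up to a scalar which is a smooth function of $t$ equal to $1$ at $t=0$, we have
\[
\widetilde B_k=e^{t\Phi/2}\,k^{-m}B_k\,(h_0^{-1}b)^{-1}e^{t\Phi/2}.
\]
Taylor expansion in $t$ gives (3), with $A_1=\Phi+S^d\Lambda_u\Theta+\frac12S(\omega_u)-b_1+\mathrm{const}$. Since $rS^d\zeta-d\tr\zeta=rS^d\zeta^0$, this is (2) up to a constant. The constant is determined by $\int\rho_k\nu_\phi=N$ at $(a,x)=0$.

The formulas for $b$ and $B_j$ involve only curvatures of connections, derivatives and fibre integrals. They therefore make sense without integrability of $\db_{a,\psi}$. Taking hermitian parts gives (1).
\end{proof}

\section{Constructing Almost Balanced Metrics}

Fix $q=m+6$. In Sections 4--6, constants $c,C>0$ and the constants implicit in $O(\cdot)$ do not depend on $k$, $a$, $g$ or $\delta$ unless we say so.

\begin{thm}\label{formal}
There are $\delta_0>0$ and parameters $x_j(a)=(u_j,\psi_j,\Phi_j,\beta_j)$, $0\le j\le q$, depending smoothly on $a$ in a neighborhood of the ball $\{|a|\le\delta_0\}\subset W$, with the following properties.
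\begin{enumerate}
\item For $a\in\mathcal Z$ and $x=\sum_jt^jx_j(a)$, we have $\rho_k=N(1+O(t^q))$ in every $C^l$ norm. This may be differentiated along the $G$-orbit.
\item $u_0=0$ and $\Phi_0=0$, while $\psi_0$ and $\beta_0$ are $O(|a|^2)$.
\item For $a\in\mathcal Z$ we have $\tr(\xi_a\beta_0)\ge c|a|^2-C|a|^3$.
\end{enumerate}
\end{thm}

\begin{proof}
We split $A_1=0$ into its components along $\mathcal N$, along $I$, and along $S^d$ of traceless endomorphisms. This gives
\[
(I-T)\Phi=0,\qquad S(\omega_u)-S(\omega)=\frac2r\tr\beta,\qquad r(\Lambda_u\Theta)^0=\beta^0 .
\]
For $a=0$ these hold at $x=0$. The linearization there is triangular, with three invertible diagonal blocks. The first is $I-T$ on $\mathcal N$. The second acts on $(u,\tr\beta)$. In $u$ it is a multiple of the Lichnerowicz operator, whose kernel consists of the constants because $\Aut(X,L)/\CC^*$ is discrete \cite{D}, and $\tr\beta$ accounts for the constants. The third acts on $(\psi,\beta^0)$. In $\psi$ it is a multiple of the Laplacian on traceless hermitian endomorphisms, whose kernel is accounted for by $\beta^0$.

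The implicit function theorem and elliptic regularity give a solution $x_0(a)$ for small $a$, with $u_0=0$, $\Phi_0=0$ and $\tr\beta_0=0$. The linearization $\mathcal L_a$ of $A_1$ at $x_0(a)$ remains invertible, with inverse depending smoothly on $a$. By the K\"ahler identities and $\db_0^*a=0$, the derivative of $\Lambda_0\Theta$ with respect to $a$ vanishes at the origin. Hence so does the derivative of $x_0$, which proves (2).

Substitute $x=\sum t^jx_j$ into the expansion of Theorem \ref{expansion}. For $j\ge1$ the coefficient of $t^{j+1}$ is $\mathcal L_ax_j$ plus an expression in $a,x_0,\dots,x_{j-1}$. We choose $x_j$ inductively to make it vanish. Then \eqref{rho} gives (1).

Finally, write $\db_{a,\psi_0}=\db_0+\alpha$. By (2), $\alpha=a+O(|a|^2)$. Pair the equation $\beta_0=r(\Lambda_0\Theta)^0$ with $\xi_a$ and integrate. The term independent of $\alpha$ vanishes because $h_0$ is Hermitian--Einstein and $\xi_a$ is traceless. The terms linear in $\alpha$ integrate to zero because $\xi_a$ is parallel. The quadratic term is a positive multiple of $\langle[\xi_a,\alpha],\alpha\rangle_{L^2}$, as in the Chern--Weil formula for the degree of a subbundle. Since $\langle[\xi_a,a],a\rangle\ge|a|^2$, we obtain (3).
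\end{proof}

For $0<\delta\le\delta_0$ put
\[
G_\delta=\{g\in G:|g\gamma g^{-1}|\le\delta\}.
\]
For $g\in G_\delta$, let $a=g\gamma g^{-1}$ and take $x$ as in Theorem \ref{formal}. The map $e^{\psi/2}g$ is a holomorphic isomorphism from $E=E_\gamma$ to $(\EE,\db_{a,\psi})$. We use it to identify $Y$ with $\PP\EE^*$. Then $H$ becomes an inner product $H(g)$ on the fixed space $V$, and the $f_\zeta$, $\zeta\in\pp$, become functions on $Y$.

Let $s$ be an $H(g)$-orthonormal basis. For $\xi\in\pp$ put $g_\lambda=e^{-\lambda\xi/2}g$. There is a unique hermitian matrix $\eta_\xi$, linear in $\xi$, such that $H(g_\lambda)$ has orthonormal bases $s(\lambda)$ with $s(0)=s$ and $s'(0)=\frac12\eta_\xi s$.

Let $\Omega_0$ be the form $\Omega$ for $(a,x)=0$. Let $\nu_0$ be the product of the fibrewise invariant probability measure and $\omega^m/L^m$.

\begin{cor}\label{almost}
For $k\gg0$ and $g\in G_\delta$ the following hold.
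\begin{enumerate}
\item In every $C^l$ norm on $\PP\EE^*$,
\[
\omega_s=\Omega_0+k\pi^*\omega_u+O(\delta+t),\qquad \nu_s=(1+O(t))\nu_0 .
\]
\item For every hermitian $\eta$,
\[
d\MM_s(\eta)=-t\int\hat\eta f_\beta\,\nu_s+O(t^q\|\eta\|),\qquad\int\widehat{\eta^2}\,\nu_s\ge\frac{\tr\eta^2}{2N}.
\]
\item $\|\eta_\xi\|\le C|\xi|$, and $\hat\eta_\xi=d\cdot f_\xi+O((\delta+t)|\xi|)$ in $C^0$.
\end{enumerate}
\end{cor}

\begin{proof}
The Fubini--Study metric of $s$ is $\phi/\rho_k$. So Theorem \ref{formal} gives (1), and also $\nu_s=(1+O(t^q))\nu_\phi$. It follows that the matrix of products of the $s_i$, taken with the Fubini--Study metric and the measure $(1+tf_\beta)\nu_s$, is $N^{-1}(I+O(t^q))$ in operator norm. This gives (2).

Along $g_\lambda$ we have $\dot a=-\frac12[\xi,a]=O(\delta|\xi|)$, so each $\dot x_j$ is $O(\delta|\xi|)$. Since $u_0=0$, also $k\dot u=O(\delta|\xi|)$. The isomorphism $e^{\psi/2}g_\lambda$ has logarithmic derivative $-\frac12\xi+O((\delta+t)|\xi|)$. Therefore, on the fixed manifold $Y$, the metric $\phi$ has logarithmic derivative $-d\cdot f_\xi+O((\delta+t)|\xi|)$, and the measure $(1+tf_\beta)\nu_\phi$ has logarithmic derivative $O(|\xi|)$. This bounds $\|\eta_\xi\|$. Finally, $-\hat\eta_\xi$ is the logarithmic derivative of $\phi/\rho_k$, and that of $\rho_k$ is $O(t^q|\xi|)$.
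\end{proof}

By (2), the differential $d\MM_s$ almost vanishes on the subspace
\[
\Sigma_g=\Big\{\eta=\eta^*:\ \int\hat\eta f_\zeta\,\nu_s=0\text{ for all }\zeta\in\pp\Big\}.
\]
The Hessian of $\MM$ has a polynomial lower bound on this subspace.

\begin{thm}\label{hessian}
If $\delta$ is small and $k$ is large, then for all $g\in G_\delta$ and $\eta\in\Sigma_g$,
\[
\int|v_\eta^\perp|^2\nu_s\ge c\,t^{m+3}\|\eta\|^2 .
\]
\end{thm}

\section{Proof of Theorem \ref{hessian}}

The use of the second fundamental form follows Phong and Sturm \cite{PS2}. We work on the fixed smooth manifold $\PP\EE^*$. Its complex structure, induced by $\db_{a,\psi}$, differs from that of $\PP E_0^*$ by $O(\delta+t)$ in every $C^l$ norm. We write $\db$ and $\db_0$ for the two operators. Let $\|\cdot\|_0$ and $\|\cdot\|_1$ be the $L^2$ and $W^{1,2}$ norms of a fixed metric.

Put $\varepsilon^2=\int|v^\perp_\eta|^2\nu_s$, and let $Z$ be the tangential part of $v_\eta$. Then $\iota_Z\omega_s=c_0\db\hat\eta$ for a universal constant $c_0\neq 0$. By Corollary \ref{almost}(1), $\omega_s$ lies between $c$ and $Ck$ times the fixed metric, and its scalar curvature is bounded. By the Gauss equation, the second fundamental form of $Y\subset\PP^{N-1}$ is bounded with respect to $\omega_s$. Since $v_\eta$ is holomorphic, $\db Z$ is, up to sign, the adjoint of this form applied to $v_\eta^\perp$. Hence
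\begin{equation}\label{dbarZ}
\|\db Z\|_0\le Ck^{1/2}\varepsilon .
\end{equation}

\emph{The horizontal part.} Let $Z'=d\pi(Z)$, a section of $\pi^*TX$. For both complex structures, the holomorphic sections of $\pi^*TX$ are the holomorphic vector fields on $X$. Apply the elliptic estimate for $\db_0$ and absorb the term $\db-\db_0$. We obtain a holomorphic vector field $Z_X$ on $X$ with $\|Z'-Z_X\|_1\le Ck^{1/2}\varepsilon$.

For a holomorphic $1$-form $\alpha$ on $X$, the integral $\int\alpha(Z')\,\nu_s$ is a multiple of $\int\pi^*\alpha\wedge\db\hat\eta\wedge\omega_s^{n-1}=0$. So the constant $\alpha(Z_X)$ is $O(k^{1/2}\varepsilon\|\alpha\|)$. A holomorphic vector field annihilated by every $\alpha$ has a holomorphy potential, hence lifts to $L$, hence is zero by hypothesis. Therefore $Z_X=O(k^{1/2}\varepsilon)$, and
\begin{equation}\label{horiz}
\|Z'\|_1\le Ck^{1/2}\varepsilon .
\end{equation}

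\emph{The vertical part.} Let $Z''$ be $Z$ minus the horizontal lift of $Z'$. By \eqref{dbarZ} and \eqref{horiz}, $\|\db Z''\|_0\le Ck^{1/2}\varepsilon$. The vertical holomorphic vector fields on $\PP E_0^*$ are the fields $Z_\zeta$ defined by $\iota_{Z_\zeta}\Omega_0=c_0\db_0f_\zeta$, for traceless $\zeta\in\pp\otimes\CC$. The elliptic estimate for $\db_0$ gives such a $\zeta$ with
\[
\|Z''-Z_\zeta\|_1\le C\|\db_0Z''\|_0\le Ck^{1/2}\varepsilon+C(\delta+t)\|Z''\|_1 .
\]
For small $\delta+t$ this implies $\|Z''-Z_\zeta\|_1\le Ck^{1/2}\varepsilon+C(\delta+t)|\zeta|$.

\emph{The potential.} Vertical vectors annihilate $\pi^*\omega_u$. So Corollary \ref{almost}(1) and the last two estimates give
\[
\|\db(\hat\eta-f_\zeta)\|_0\le Ck^{3/2}\varepsilon+C(\delta+t)|\zeta| .
\]
Add a suitable scalar to $\zeta$, which does not decrease $|\zeta|$. By the Poincar\'e inequality, the same bound then holds for $\|\hat\eta-f_\zeta\|_1$. Since $\eta\in\Sigma_g$, the function $\hat\eta$ is orthogonal to $f_\zeta$ in $L^2(\nu_s)$. Hence $|\zeta|\le C\|\hat\eta-f_\zeta\|_0$. For small $\delta+t$ we conclude that $|\zeta|\le Ck^{3/2}\varepsilon$, and then that $\|\hat\eta\|_1\le Ck^{3/2}\varepsilon$.

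Finally, $\widehat{\eta^2}=\hat\eta^2+|Z|^2+|v_\eta^\perp|^2$, and $|Z|\le C|d\hat\eta|$ because $\omega_s$ is bounded below. By Corollary \ref{almost}(2),
\[
\frac{\|\eta\|^2}{2N}\le\int\widehat{\eta^2}\,\nu_s\le Ck^3\varepsilon^2 .
\]
As $N\le Ck^m$, the theorem follows. \qed

\section{Proof of the main theorem}

We choose $\delta$ small, and then $k$ large in terms of $\delta$. By Lemma \ref{gauge} we may replace $\gamma$ by a conjugate and assume $|\gamma|\le\delta$. Write $g\in G$ as $g_0e^{-\xi/2}$ with $g_0\in K$ and $\xi\in\pp$, and put
\[
\vartheta(g)=\theta(\xi),\qquad |g|=|\xi^0| .
\]
Thus $|g|$ is the distance from the origin in the symmetric space of $G$ modulo scalars.

\begin{lem}\label{growth}
For each large $k$, the function $\MM(H(g))-\vartheta(g)$ is bounded on $G_\delta$.
\end{lem}

\begin{proof}
Bounds in this proof may depend on $k$, except in the first estimate. For $a\in\mathcal Z$ with $|a|\le\delta$, let $V_a=H^0(X,\Sym^dE_a\otimes L^k)$. Let $H_0$ be the $L^2$ product on smooth sections defined by $h_0$, $\sigma$ and $\omega$, and let $P$ be the orthogonal projection onto $V_0$. For $s\in V_a$, H\"ormander's estimate gives
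\[
\|s-Ps\|\le Ck^{-1/2}\|\db_0s\|\le Ck^{-1/2}\|s\| .
\]
The dimensions agree, so $P:V_a\to V_0$ is an isomorphism that distorts norms by a factor at most $2$. Its inverse depends continuously on $a$. We obtain a continuous family of embeddings $\PP E_a^*\subset\PP V_0^*$, with Chow points $[c_a]$. Since $P$ commutes with $G$, we have $[c_{gag^{-1}}]=g[c_a]$.

Identify $V=V_\gamma$ with $V_0$ by $P$. Then $H(g)$ is equivalent to $H_0(g\,\cdot,g\,\cdot)$, uniformly in $g\in G_\delta$. As $|d\MM(\eta)|\le2\|\eta\|$, it follows that
\[
\MM(H(g))=\kappa\log\|gc_\gamma\|+O(1).
\]

We have $gc_0=\chi(g)c_0$ for a character $\chi$ with $\kappa\log|\chi|=\vartheta$. Since $G$ is reductive, there is a linear form $\Upsilon$ with $\Upsilon(c_0)=1$ and $\Upsilon(gc)=\chi(g)\Upsilon(c)$. The continuous function $|\Upsilon(c_a)|/\|c_a\|$ is nonzero near $a=0$, and its vanishing is a $G$-invariant condition. Conjugation by $e^{-\lambda\xi_a/2}$ moves any $a$ to $0$ inside the ball as $\lambda\to\infty$. So this function has no zero on the compact set $\{a\in\mathcal Z:|a|\le\delta\}$. Therefore
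\[
\log\|gc_\gamma\|=\log|\Upsilon(gc_\gamma)|+O(1)=\log|\chi(g)|+O(1).\qedhere
\]
\end{proof}

The next lemma is a form of King's numerical criterion \cite{Ki}.

\begin{lem}\label{proper}
Assume condition (2) of Theorem \ref{main}. Let $\tau=0$ in the stable case and $\tau>0$ in the semistable case. Then $\vartheta(g)+\tau|g|\to\infty$ as $|g|\to\infty$ in $G_\delta$.
\end{lem}

\begin{proof}
It suffices to consider a sequence $g_j=e^{-\lambda_j\xi_j/2}\in G_\delta$, where $\lambda_j\to\infty$ and the $\xi_j$ are traceless unit vectors converging to $\xi$. The forms $e^{-\lambda_j\ad\xi_j/2}\gamma$ are bounded. Hence $\gamma$ has no component in the negative eigenspaces of $\ad\xi$. So for each real number $y$, the sum $F_y$ of the eigenbundles of $\xi$ with eigenvalue at least $y$ is preserved by $\gamma$. Up to a scalar, $\xi$ is a positive linear combination of the projections onto the nonzero proper subbundles $F_y$. By \eqref{char}, $\theta(\xi)+\tau>0$. Thus $\vartheta(g_j)+\tau|g_j|=\lambda_j(\theta(\xi_j)+\tau)\to\infty$.
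\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{slope}, which applies uniformly to the subbundles in question, shows that (1) implies (2). Assume (2). Take $\tau=0$ in the stable case, and any $\tau\in(0,t^2]$ in the semistable case. With $s$ an $H(g)$-orthonormal basis, consider
\[
\FF(g,\eta)=\MM(e^{\eta/2}s)+\tau(1+|g|^2)^{1/2}
\]
on the set of pairs with $g\in G_\delta$, $\eta\in\Sigma_g$ and $\|\eta\|\le t^2$. It is unchanged when $g$ is multiplied by a scalar. By Lemmas \ref{growth} and \ref{proper}, it attains its minimum at some pair $(g,\eta)$. Put $a=g\gamma g^{-1}$ and $\tilde s=e^{\eta/2}s$. Let $D\le2$ be the norm of $d\MM_{\tilde s}$ dual to the operator norm.

\emph{Step 1: $\|\eta\|<t^2$.} Suppose that $\|\eta\|=t^2$, and let $f(\lambda)=\MM(e^{\lambda\eta/2}s)$. Corollary \ref{almost}(2), Lemma \ref{distort} and Theorem \ref{hessian} give
\[
f'(1)\ge-Ct^{q+2}+ct^{m+7}>0,
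\]
since $q=m+6$. This contradicts minimality.

\emph{Step 2: variation of $g$.} Fix $\xi\in\pp$ and let $g_\lambda$, $s(\lambda)$ be as in Section 4. For a hermitian matrix $\eta'$, let $\ell_\lambda(\eta')\in\pp^*$ be the functional $\zeta\mapsto\int\widehat{\eta'}f_\zeta\,\nu_{s(\lambda)}$, computed for $g_\lambda$ and $s(\lambda)$. Its kernel is $\Sigma_{g_\lambda}$. The derivative of $f_\zeta$ along $g_\lambda$ is $O(|\xi||\zeta|)$. So by Lemma \ref{distort} and Corollary \ref{almost}(3), the derivative of $\ell_\lambda$ at $0$ has norm $O(|\xi|)$. By Corollary \ref{almost} and Lemma \ref{fibre}, the map $\zeta\mapsto\ell_0(\eta_\zeta)$ is an isomorphism $\pp\to\pp^*$ with bounded inverse. This has two consequences.

First, every hermitian matrix $M$ can be written as
\begin{equation}\label{split}
M=\eta'+\eta_\zeta,\qquad\eta'\in\Sigma_g,\quad\zeta\in\pp,\quad\|\eta'\|+|\zeta|\le C\|M\| .
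\end{equation}
Second, there is a smooth path $\zeta(\lambda)$ in $\pp$ with $\zeta(0)=0$, $|\zeta'(0)|\le Ct^2|\xi|$ and $\eta(\lambda):=\eta-\eta_{\zeta(\lambda)}\in\Sigma_{g_\lambda}$. The basis $e^{\eta(\lambda)/2}s(\lambda)$ has velocity $\frac12(\eta_\xi+O(t^2|\xi|))\tilde s$ at $\lambda=0$. Only the hermitian part of this matrix affects $\MM$. Hence
\begin{equation}\label{vary}
\frac{d}{d\lambda}\Big|_{\lambda=0}\FF(g_\lambda,\eta(\lambda))=d\MM_{\tilde s}(\eta_\xi)+O\big((t^2D+\tau)|\xi|\big).
\end{equation}

\emph{Step 3: $|a|<\delta$.} Suppose that $|a|=\delta$ and take $\xi=\xi_a$. Then $g_\lambda\in G_\delta$ for $\lambda>0$. By Step 1, the pair $(g_\lambda,\eta(\lambda))$ is admissible for small $\lambda>0$. By Lemma \ref{distort} and Corollary \ref{almost}(2), the derivative \eqref{vary} equals $-t\int\hat\eta_\xi f_\beta\,\nu_s+O(t^2)$. Now $\beta=\beta_0+O(t)$ and $\beta_0=O(\delta^2)$. So by Corollary \ref{almost}, Lemma \ref{fibre} and Theorem \ref{formal}(3), this derivative is
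\[
-t\Big(\frac{d\,\tr(\xi_a\beta_0)}{r(r+1)}+O(\delta^3+t)\Big)\le-t\,(c\delta^2-C\delta^3-Ct).
\]
This is negative when $\delta$ is small and $k$ is large, which contradicts minimality.

\emph{Step 4: $D\le C\tau$.} The minimum is interior, so \eqref{vary} vanishes for every $\xi\in\pp$. Varying $\eta$ in a direction $\eta'\in\Sigma_g$ gives, in the same way, $d\MM_{\tilde s}(\eta')=O(t^2D\|\eta'\|)$. By \eqref{split}, $D\le Ct^2D+C\tau$. Thus $D\le C\tau$ for large $k$.

In the semistable case, any filtration of $V$ with weights in $[-1,1]$ is defined, in the basis $\tilde s$, by a hermitian matrix of norm at most $1$. By convexity its Chow weight is at least $-C\tau$. Letting $\tau\to0$ with $k$ fixed shows that $(Y,A)$ is Chow semistable.

In the stable case $D=0$, so $\tilde s$ is balanced and $(Y,A)$ is Chow polystable. If it were not stable, $\CC^*$ would act nontrivially on $Y$. The action descends to $X$, where it lifts to a power of $L$ and is therefore trivial. So it comes from a nonscalar semisimple endomorphism of $E$, and $E=F\oplus F'$ with nonzero summands of slope $\mu(E)$. By \eqref{roots}, $\theta_{d,k}(F)+\theta_{d,k}(F')=0$. This contradicts (2).
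\end{proof}

\section{Proof of Theorems \ref{gieseker} and \ref{sharp}}

Let $X$ be a surface and let $E$ be a vector bundle with
\[
0\to F\to E\to Q\otimes I_Z\to0,
\]
where $F,Q$ are line bundles of equal slope and $Z$ is a local complete intersection of length $\ell\ge0$. In this section $u$ and $v$ denote the integers
\[
u=F^2-Q^2,\qquad v=(F-Q)\cdot c_1(X).
\]
Estimates are uniform for $d\ge1$ and $k\ge k_0d$.

Put $\bar\chi=\chi(\Sym^dE\otimes L^k)/(d+1)$. This is a quadratic polynomial in $(d,k)$. Its homogeneous quadratic part $\bar\chi_2$ satisfies $\bar\chi_2=\frac12k^2L^2+O(dk)$ and $\bar\chi-\bar\chi_2=O(k)$. Suppose that a family of filtrations has mean weights $w(d,k)=\frac d2+W(d)/\bar\chi$, where $W(d)=W_3d^3+O(d^2)$. Then
\begin{equation}\label{general}
\begin{split}
\lim_{l\to\infty}\frac{w(ld,lk)}{l}-w(d,k)&=\frac{W_3d^3}{\bar\chi_2}-\frac{W(d)}{\bar\chi}\\
&=\frac{2(W_3d^3-W(d))}{k^2L^2}+O(d^3k^{-3}).
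\end{split}
\end{equation}

\begin{lem}\label{surface}
We have
\[
\theta_{d,k}(F)=-\frac{d\,\big(2du+(d+2)v+(3d+2)\ell\big)}{12k^2L^2}+O(d^3k^{-3}).
\]
\end{lem}

\begin{proof}
The graded pieces of $\Sym^dE$ are $F^j\otimes Q^{d-j}\otimes I_Z^{d-j}$, and $I_Z^e$ has colength $\ell e(e+1)/2$. The variance of $j\in\{0,\dots,d\}$ is $d(d+2)/12$. So Riemann--Roch gives
\[
W(d)=\frac{d(d+2)}{24}\big(du+v+(d+1)\ell\big).
\]
Now apply \eqref{general}.
\end{proof}

Suppose that $Z$ is empty and the extension is non-split. Then $F$ is the only line subbundle of slope $\mu(E)$, since any other would map isomorphically onto $Q$. So Theorem \ref{main} and Lemma \ref{surface} give \eqref{ranktwo}. On the other hand $\chi(F\otimes L^k)-\chi(Q\otimes L^k)=(u+v)/2$. Hence $E$ is Gieseker stable if $u+v<0$, and Gieseker unstable if $u+v>0$.

From now on $X=C_1\times C_2$, with both curves of genus two. The group $\Aut(X)$ is finite. We use exterior tensor products of line bundles and denote their bidegrees by $(p,p')$. Every ample class of this form contains a product cscK metric. We have $(p,p')\cdot(q,q')=pq'+p'q$ and $c_1(X)=(-2,-2)$.

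\begin{proof}[Proof of Theorem \ref{gieseker}]
(1) Let $L$ have bidegree $(1,4)$ and let $Q=\OO_X$. Let $F$ have bidegree $(1,-4)$, with effective first factor. Then $F\cdot L=0$, and $H^1(F)\ne0$ by the K\"unneth formula. Let $E$ be a non-split extension. Here $u=-8$ and $v=6$, so $E$ is Gieseker stable. The left side of \eqref{ranktwo} is $12-10d$, which proves the claims. The instability for $d=1$ needs only Proposition \ref{slope}, since \eqref{roots} gives
\[
\theta_{1,k}(F)=\frac1{16k^2-20k+2}-\frac1{12k^2-4}<0\qquad(k\ge5).
\]

(2) Let $L$, $Q$ and $F$ have bidegrees $(4,1)$, $(0,2)$ and $(4,1)$. Then $(F-Q)\cdot L=0$ and $\chi(F\otimes Q^{-1})=-6$, so a non-split extension exists. Here $u=8$ and $v=-6$. Thus $u+v>0$, while $2u+3v<0$.
\end{proof}

\begin{rem}
The application made in \cite{KR} survives for extensions of line bundles. There one wants $u+v<0<2u+v$, so that $E$ is Gieseker stable and $\PP E^*$ is K-unstable. These inequalities force $v<0$, and hence $2u+3v<0$. So \eqref{ranktwo} holds for $d=1$.
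\end{rem}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose ten points of $X$, and let $\mathfrak m$ be their ideal sheaf. Define $Z$ at each point by $(z_1^{23},z_2^{23})$ in local coordinates, so that $\ell=5290$. Let $L$ and $F$ have bidegrees $(2646,1)$ and $(2646,-1)$, and let $Q=\OO_X$. Then
\[
F\cdot L=0,\qquad u=-\ell-2,\qquad v=-\ell .
\]
By the K\"unneth formula $H^2(F)=0$. So the map
\[
\operatorname{Ext}^1(I_Z,F)\to H^0(\mathcal Ext^1(I_Z,F))\cong H^0(\OO_Z)
\]
is onto. A class mapping to a generator gives a locally free extension $0\to F\to E\to I_Z\to0$, by Serre's construction. The bundle $E$ is Mumford semistable. A line bundle of slope zero has no nonzero map to $I_Z$. Hence every rank one subsheaf of $E$ of slope zero is $F'=F\otimes I$, for an ideal sheaf $I$ of finite colength. Since $\chi(F)-\chi(I_Z)=(u+v)/2+\ell=-1$, the bundle $E$ is Gieseker stable.

\emph{Proof of (1).} For the filtration defined by $F$ we have $W_3d^3-W(d)=d^2/6$. So $\theta_{d,k}(F)>0$ by \eqref{general}. Let $e$ be the sum of the local multiplicities of $I$. The colength of $I^j$ is asymptotic to $ej^2/2$, and it is at least $ej^2/2$ by Lech's inequality $\operatorname{colength}J\ge e(J)/2$ \cite{Le}. Replacing $F$ by $F'$ therefore lowers $W_3$ by $e/24$, and lowers $W(d)$ by at least
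\[
\frac1{d+1}\sum_{j=1}^d(d+1-j)\frac{ej^2}2=\frac{e\,d(d+1)(d+2)}{24}.
\]
Since $\bar\chi/\bar\chi_2=1+O(1/k)\le1+3/d$, the first equality in \eqref{general} gives $\theta_{d,k}(F')\ge\theta_{d,k}(F)>0$.

\emph{Proof of (2).} The map $F\to E$ defines a section $s_F$ of $\OO(1)\otimes\pi^*F^{-1}$. It vanishes to order exactly $23$ along each of the ten fibres. For $\lambda>0$, let $V^\lambda$ be the space of sections that are divisible by $s_F^{\lceil\lambda\rceil}$ and vanish to order at least $24\lambda$ along these fibres. This defines a multiplicative filtration of the section ring. If $1\le j\le d$, $0\le i\le23$ and $j-\frac{i+1}{24}<\lambda\le j-\frac i{24}$, then
\[
V^\lambda=H^0\big(X,\mathfrak m^{\max(j-i,0)}\otimes F^j\otimes\Sym^{d-j}E\otimes L^k\big).
\]
For $k\ge k_0d$ these sheaves have no higher cohomology, and the same is true without the power of $\mathfrak m$. This follows from Kodaira vanishing on the pull-back of $\PP E^*$ to the blow-up of $X$ at the ten points. Compared with the filtration defined by $F$, the function $W(d)$ is therefore lowered by
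\begin{align*}
E(d)&=\frac{10}{24(d+1)}\sum_{i=0}^{23}\ \sum_{i<j\le d}(d+1-j)\binom{j-i+1}2\\
&=\frac{10}{24(d+1)}\sum_{i=0}^{23}\binom{d+3-i}4,
\end{align*}
where $\binom y4=0$ for $y<4$. Thus $E(d)=10d^3/24+O(d^2)$. Bounding the terms with $i\ge2$ by $\binom{d+1}4$, we get
\[
E(d)\le\frac{10d}{24}\Big((d-1)(d-2)+\frac d2\Big)\le\frac{10}{24}\Big(d^3-\frac{d^2}2\Big).
\]
So for the new filtration
\[
W_3d^3-W(d)\le\frac{d^2}6-\frac{5d^2}{24}=-\frac{d^2}{24}.
\]
By \eqref{general} and Lemma \ref{mumford}, its Chow weight is negative for $k\ge k_0d$, after increasing $k_0$. This proves (2).

Finally, $E$ is simple and $X$ has no holomorphic vector fields, so $\Aut(\PP E^*)$ is discrete. By \cite{D}, a cscK metric in $c_1(\OO(1)\otimes\pi^*L^k)$ would make $\OO(d)\otimes\pi^*L^{dk}$ Chow stable for $d\gg0$. For $k\ge k_0$ this contradicts (2).
\end{proof}

\begin{rem}
The limit of $\theta_{d,dk}(F')$ as $d\to\infty$ is a positive multiple of the Donaldson--Futaki invariant of the degeneration of $(\PP E^*,\OO(1)\otimes\pi^*L^k)$ defined by $F'$. In the example it is at least $1/(3k^2L^2)+O(k^{-3})$ for every $F'$ of slope $\mu(E)$. So these invariants are all positive for large $k$, although no cscK metric exists.
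\end{rem}

\end{document}
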